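\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sub}{\operatorname{Sub}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[defin]{Remark}
\newtheorem{example}[defin]{Example}

\title{Group laws and the geometry of Schreier graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

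\begin{abstract}
Let $G$ be a finitely generated group that satisfies a law. We prove that $G$ virtually surjects onto $\Z$ as soon as one of its infinite Schreier graphs is doubling and satisfies a Poincar\'e inequality, for instance if it is quasi-isometric to $\Z^d$ for some $d\geq 1$. We deduce that a group of intermediate growth acting faithfully on $\Z$ by permutations of bounded displacement satisfies no law.
\end{abstract}

\section{Introduction}

By Gromov's theorem \cite{Gromov}, a group whose Cayley graph has polynomial growth is virtually nilpotent. For Schreier graphs nothing of the sort is true, even when the growth is linear. The \emph{wobbling group} $W(\Z)$, which consists of all permutations of $\Z$ of bounded displacement, contains non-abelian free groups \cite{vanDouwen}. It also contains the topological full groups of minimal subshifts, and with them the simple amenable groups of Juschenko and Monod \cite{JM}, the Grigorchuk groups \cite{Grigorchuk, MatteBon, GV}, and Nekrashevych's simple periodic groups of intermediate growth \cite{Nekrashevych}. Small Schreier graphs are in fact a principal tool for constructing amenable groups and groups of intermediate growth, see also \cite{BNZ}.

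Recall that a group \emph{satisfies a law} if some non-trivial reduced word $w(t_1,\ldots,t_m)$ vanishes identically on it. It is an open problem whether a group of intermediate growth can satisfy a law; the problem is recalled by Erschler and Zheng in \cite{EZ}. It is also unknown whether an infinite finitely generated amenable group can have finite exponent. It is thus natural to ask whether actions with small Schreier graphs can produce such examples.

We show that, under a regularity assumption on the graph, a law restores the central step of Gromov's theorem, namely the existence of a virtual homomorphism onto $\Z$. Call a graph a \emph{PI graph} if it is infinite, volume doubling, and satisfies the scale invariant $\ell^2$-Poincar\'e inequality (Definition \ref{D: PI}). Examples are the infinite graphs of linear growth, and the bounded degree graphs quasi-isometric to $\Z^d$ or to any infinite finitely generated nilpotent group.

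\begin{thm}[Theorem \ref{T: precise}]\label{T: main}
Let $G$ be a finitely generated group that satisfies a law. If some Schreier graph of $G$ is a PI graph, then a finite index subgroup of $G$ surjects onto $\Z$.
\end{thm}

The law and the dimension of the graph are arbitrary, and $G$ is not assumed to be amenable. In particular a finitely generated periodic group, or a finitely generated simple group, that has a Schreier graph quasi-isometric to $\Z^d$ with $d\geq1$ satisfies no law.

In dimension one we obtain more. An action of a group with finite generating set $S$ has \emph{linear growth} if there is $C$ such that $|xS^r|\leq Cr$ for every point $x$ and every $r\geq 1$. Every finitely generated subgroup of $W(\Z)$ acts on $\Z$ with linear growth.

\begin{thm}\label{T: linear}
Let $G$ be a finitely generated group that satisfies a law and has a faithful action of linear growth.
\begin{enumerate}
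\item If $G$ has no free subsemigroup of rank two, then $G$ is virtually abelian.
\item If the action is a minimal action by homeomorphisms of a compact metrizable space, then $G$ has a locally finite normal subgroup with virtually abelian quotient.
\end{enumerate}
\end{thm}

\begin{cor}
No subgroup of $W(\Z)$ of intermediate growth satisfies a law. Every periodic subgroup of $W(\Z)$ that satisfies a law is locally finite.
\end{cor}

This settles the two problems above for subgroups of $W(\Z)$. We do not settle them for arbitrary groups. We are also unable to decide whether polynomial growth of the Schreier graph alone is enough in Theorem \ref{T: main}, see Remark \ref{R: limits}.

The closest published result is Ab\'ert's criterion \cite{Abert}: a permutation group satisfies no law if the pointwise stabiliser of each finite set fixes no further point. It applies to groups that are known to have elements of small support, but its hypothesis cannot be read from the coarse geometry of a Schreier graph. For solvable groups, where a virtual homomorphism onto $\Z$ is available from the start, the growth of actions was studied by Le Boudec and Matte Bon \cite{LBMB}. The number of ends gives no obstruction, since Osajda \cite{Osajda} showed that free Burnside groups can have Schreier graphs with several ends.

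Like the proofs of Gromov's theorem by Kleiner \cite{Kleiner} and Ozawa \cite{Ozawa}, ours relies on harmonic functions. The difficulty is that $G$ does not act on its Schreier graph by automorphisms. The translates of a harmonic function live on different rooted graphs, and may span a space of infinite dimension even when $G$ is metabelian (Example \ref{E: wreath}). We proceed by descent. A version of Ab\'ert's argument shows that a law bounds a certain rank of the action. We then prove that, for a suitable random harmonic function $f$, the action on the set of translates of $f$ has smaller rank than the action we started with. After finitely many steps we reach a harmonic function with finitely many translates, and such a function is a virtual homomorphism.

Section \ref{S: prelim} collects preliminaries on Schreier graphs and invariant measures. The rank is defined and bounded in Section \ref{S: rank}. Section \ref{S: harmonic} is devoted to stationary harmonic functions. In Section \ref{S: descent} we carry out the descent and prove Theorem \ref{T: main}, and in Section \ref{S: linear} we deduce Theorem \ref{T: linear}.

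\section{Schreier graphs and spaces of subgroups}\label{S: prelim}

\subsection{Preliminary notions}

Throughout, $G$ is a group with a finite symmetric generating set $S$ containing $1$. Actions of $G$ are on the right. We denote by $s_1,s_2,\ldots$ independent uniform elements of $S$, and set $W_n=s_1\cdots s_n$.

The set $\sub(G)$ of subgroups of $G$ is a compact subset of $\{0,1\}^G$, on which $G$ acts by $H\mapsto H^g=g^{-1}Hg$. Intersection of subgroups is a continuous operation, and for each $N$ the condition $[L:L\cap H]\leq N$ is closed in the pair $(L,H)$. Since $G$ is finitely generated, the subgroups of infinite index form a closed set.

The \emph{Schreier graph} $\Gamma_H$ has vertex set $H\backslash G$, with an edge from $x$ to $xs$ for each $s\in S$. Its balls are $B(x,r)=xS^r$, and we set $\vol_H(r)=\sup_x|B(x,r)|$. We have
\begin{equation}\label{E: vol}
\vol_{H\cap H'}\leq \vol_H\cdot\vol_{H'},\qquad\text{and}\qquad \vol_{H'}\leq \vol_H\leq [H':H]\vol_{H'}\ \text{ if } H\leq H'.
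\end{equation}

\begin{defin}\label{D: PI}
An infinite Schreier graph is a \emph{PI graph} with constant $C\in\mathbb N$ if for every vertex $x$, every integer $r\geq1$ and every real function $\varphi$ on the vertices,
\begin{align}
|B(x,2r)|&\leq C|B(x,r)|,\tag{D}\\
\min_{a\in\R}\sum_{y\in B(x,r)}(\varphi(y)-a)^2&\leq Cr^2\sum_{y\in B(x,Cr)}\sum_{s\in S}(\varphi(ys)-\varphi(y))^2.\tag{P}
\end{align}
\end{defin}

\begin{example}\label{E: PI}
The conjunction of (D) and (P) holds in Cayley graphs of nilpotent groups and is invariant under quasi-isometries of bounded degree graphs \cite{CSC}. An infinite graph with $|B(x,r)|\leq Cr$ for all $x$ and $r$ is also a PI graph. Indeed (D) follows from $|B(x,r)|\geq r$, and (P) follows from the Cauchy--Schwarz inequality along a geodesic from $x$ to $y$, with $a=\varphi(x)$.
\end{example}

Until the end of Section \ref{S: descent} we fix the constant $C$. Let $\Omega\subset\sub(G)$ be the set of subgroups of infinite index that contain a subgroup $H_0$ such that $\Gamma_{H_0}$ is a PI graph with constant $C$. Each instance of (D) and (P) only involves a finite ball, so $\Omega$ is compact and $G$-invariant. Let $\Omega_k$ be the set of intersections of at most $k$ elements of $\Omega$, where the empty intersection is $G$. It is compact and invariant as well. By (D) and \eqref{E: vol} there are integers $A,d\geq1$ such that
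\begin{equation}\label{E: growth}
\vol_L(r)\leq A^kr^{kd}\qquad\text{for all } L\in\Omega_k,\ r\geq1 .
\end{equation}

\subsection{Invariant measures}

A \emph{system} is a standard probability space $(Z,\nu)$ with a measure preserving action of $G$. We write $I(\cdot\,;\cdot)$ for mutual information. The next lemma replaces amenability of $G$. Its proof is the usual computation of Furstenberg's entropy \cite{Furstenberg}.

\begin{lemma}\label{L: lift}
Let $(Z,\nu)$ be a system in which the stabiliser of each point contains an element of $\Omega_m$. Let $E\subset Z\times\Omega_k$ be an invariant Borel set whose sections $E_z$ are almost surely compact and non-empty. Then $E$ carries an invariant probability measure that projects to $\nu$.
\end{lemma}

\begin{proof}
The probability measures on $E$ that project to $\nu$ form a convex set, which is weak$^*$ compact in the dual of $L^1(Z,C(\Omega_k))$ and is non-empty by measurable selection. Averaging over $S$ is a continuous affine map of this set, so it has a fixed point. Let $\xi_0$ be distributed according to this fixed point and independent of $(s_i)$. Then the process $\xi_n=\xi_0W_n$ is stationary.

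Given $s_{i+1},\ldots,s_n$, the points $\xi_i$ and $\xi_n$ determine each other. The chain rule therefore gives
\[I(s_1,\ldots,s_n;\xi_n)=\sum_{i=1}^n I(s_i;\xi_i\mid s_{i+1},\ldots,s_n)=nI(s_1;\xi_1).\]
The left hand side is at most $I(s_1,\ldots,s_n;\xi_n\mid\xi_0)$. This is $O(\log n)$ by \eqref{E: growth}, because the stabiliser of $\xi_0$ contains an element of $\Omega_{m+k}$. Hence $\xi_1$ is independent of $s_1$. Since $1\in S$, this says that $\xi_0s$ has the law of $\xi_0$ for every $s\in S$.
\end{proof}

\section{A rank bounded by the length of a law}\label{S: rank}

The following definition is a uniform, finitary variant of Deissler's rank from model theory \cite{Deissler}.

\begin{defin}
Let $k,N\geq1$. We define sets $\RR_j=\RR_j(k,N)\subset\sub(G)\times\sub(G)$ by induction on $j$:
\begin{itemize}
\item $(L,H)\in\RR_0$ if $[L:L\cap H]\leq N$;
\item $(L,H)\in\RR_{j+1}$ if there exists $L'\in\Omega_k$ such that $(L',H^h)\in\RR_j$ for every $h\in L$.
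\end{itemize}
In the second case we call $L'$ a \emph{witness}.
\end{defin}

\begin{remark}\label{R: rank}
The sets $\RR_j(k,N)$ are invariant under simultaneous conjugation and increase with $k$. They are closed, by induction on $j$ and compactness of $\Omega_k$. If $(L,H)\in\RR_j$ and $L_1\leq L$, then $(L_1,H)\in\RR_j$.
\end{remark}

The point by point construction of a trajectory in the next proof is due to Ab\'ert \cite{Abert}. This is the only place where the law is used.

\begin{prop}\label{P: law}
If $G$ satisfies a law of length $\ell$, then $(G,H)\in\RR_\ell(\ell,1)$ for every $H\in\Omega$.
\end{prop}

\begin{proof}
Write $\RR_j=\RR_j(\ell,1)$, and let the law be the reduced word $a_1\cdots a_\ell$ in a free group $F$. Suppose that $(G,H)\notin\RR_\ell$. A homomorphism $\phi\colon F\to G$ determines points $x_0=H$ and $x_i=x_{i-1}\phi(a_i)$ of $H\backslash G$. Let $G_x$ be the stabiliser of $x$, and set $P_i=\bigcap_{q<i}G_{x_q}$. Note that $P_i\in\Omega_\ell$ for $0\leq i\leq \ell$. We show by induction on $i$ that $\phi$ can be chosen so that
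\[(P_i,G_{x_i})\notin\RR_{\ell-i}.\]
For $i=0$ this is our assumption. Suppose that it holds for some $i<\ell$, and set $a=a_{i+1}$ and $g=\phi(a)$. Conjugating by $g$ gives $(P_i^g,G_{x_ig})\notin\RR_{\ell-i}$. In particular $P_{i+1}$ is not a witness for this pair, so there is $p\in P_i$ with
\[(P_{i+1},G_{x_ipg})\notin\RR_{\ell-i-1}.\]
Modify $\phi$ by setting $\phi(a)=pg$ and keeping its values on the other free generators. We claim that $x_0,\ldots,x_i$ do not change. Let $q\leq i$. If $a_q=a$, then $x_{q-1}pg=x_{q-1}g=x_q$. If $a_q=a^{-1}$, then $q<i$ because the word is reduced, and so $x_qpg=x_qg=x_{q-1}$. This proves the claim. Thus $P_{i+1}$ is unchanged and now $x_{i+1}=x_ipg$, which completes the induction.

For $i=\ell$ we obtain that $P_\ell$ does not fix $x_\ell$. Since it fixes $x_0$, we have $\phi(a_1\cdots a_\ell)\neq1$, a contradiction.
\end{proof}

\section{Stationary harmonic functions}\label{S: harmonic}

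Let $\F$ be the space of functions $f\colon G\to\R$ with $f(1)=0$, with the topology of pointwise convergence. The group $G$ acts linearly on $\F$ by
\[(f\cdot g)(h)=f(gh)-f(g).\]
If $g\in\stab(f)$, then $f(gh)=f(g)+f(h)$ for all $h\in G$. We say that $f$ is \emph{harmonic} if $\sum_{s\in S}f(gs)=|S|f(g)$ for all $g$. We say that $f$ \emph{descends} to $\Gamma_H$ if $f(hg)=f(g)$ for all $h\in H$ and $g\in G$; this implies $H\leq\stab(f)$. Set
\[\T=\{(H,f)\in\Omega\times\F\ :\ f\text{ is harmonic and descends to }\Gamma_H\}.\]
This is a Polish space on which $G$ acts by homeomorphisms.

A \emph{stationary harmonic function} on a system $(Z,\nu)$ is a measurable equivariant map $z\mapsto f_z\in\F$ such that $f_z$ is harmonic and $\int f_z(s)^2d\nu<\infty$ for all $s\in S$.

\subsection{Existence}

We apply the corrector construction of Kipnis and Varadhan \cite{KV} to a Busemann function. The Poincar\'e inequality guarantees that the result is not zero.

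\begin{prop}\label{P: existence}
Let $H\in\Omega$. There is an invariant probability measure $\lambda$ on $\T$ such that $\int f(s)^2d\lambda<\infty$ for all $s\in S$, and such that for $\lambda$-almost every $(H',f)$ we have $f\neq0$ and $H'$ lies in the orbit closure of $H$.
\end{prop}

\begin{proof}
Let $\beta$ be a pointwise limit of functions $\operatorname{dist}(\cdot,x_n)-\operatorname{dist}(H,x_n)$ on $\Gamma_H$, where $x_n\to\infty$. It is $1$-Lipschitz, and every vertex has a neighbour at which $\beta$ is smaller by exactly $1$. View $\beta$ as an element of $\F$, and let $Y$ be the orbit closure of $y_0=(H,\beta)$ in $\Omega\times\F$. The space $Y$ is compact. For $y=(H_y,\beta_y)\in Y$ the function $\beta_y$ descends to $\Gamma_{H_y}$, so that $H_y$ fixes $y$.

Let $H_0\leq H$ be such that $\Gamma_{H_0}$ is a PI graph with constant $C$, and let $o$ be its base vertex. Let $\nu_r$ be the image of the uniform measure on $B(o,r)$ under $H_0g\mapsto y_0g$. By polynomial growth, $|B(o,r+1)|/|B(o,r)|\to1$ along a sequence of radii tending to infinity. A limit $\nu$ of the corresponding measures $\nu_r$ is invariant.

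For $u\in C(Y)$ set $\nabla u(y,s)=u(ys)-u(y)$. We claim that there is $c>0$ such that
\begin{equation}\label{E: not coboundary}
\int\sum_{s\in S}\big(\beta_y(s)-\nabla u(y,s)\big)^2d\nu(y)\geq c\qquad\text{for all }u\in C(Y).
\end{equation}
Let $r$ be large and $\rho=\lfloor r/C\rfloor$. Follow from $o$ a path of length $\lfloor\rho/2\rfloor$ along which $\beta$ decreases, and consider the balls of radius $\lfloor\rho/8\rfloor$ around its two endpoints. They lie in $B(o,\rho)$. By (D) each has at least $c_1|B(o,r)|$ vertices, where $c_1>0$ depends only on $C$. Any value of $\beta$ on one ball differs by at least $\rho/4-1$ from any value on the other. For $r$ large in terms of $\|u\|_\infty$, the same holds for $\varphi(H_0g)=\beta(g)-u(y_0g)$ with the bound $\rho/5$. Hence the left hand side of (P) on $B(o,\rho)$ is at least $c_1|B(o,r)|\rho^2/100$. Thus (P) gives the inequality \eqref{E: not coboundary} for $\nu_r$, with $c=c_1/(100C)$, and the claim follows in the limit.

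Choose $u_n\in C(Y)$ so that $\beta_y(s)-\nabla u_n(y,s)$ converges in $L^2(Y\times S)$ to the projection of $\beta_y(s)$ onto the orthogonal complement of $\nabla C(Y)$. By telescoping, for every $g\in G$ the limit
\[f_y(g)=\lim_n\big(\beta_y(g)-u_n(yg)+u_n(y)\big)\]
exists in $L^2(\nu)$. Almost surely $f_{yg}=f_y\cdot g$ and $f_y$ descends to $\Gamma_{H_y}$, because this is true before taking the limit. By orthogonality, invariance of $\nu$ and symmetry of $S$,
\[0=\int\sum_{s}f_y(s)\nabla u(y,s)\,d\nu=-2\int u(y)\sum_sf_y(s)\,d\nu\qquad\text{for all } u\in C(Y).\]
So $f_y$ is harmonic at $1$, and hence everywhere by equivariance. By \eqref{E: not coboundary} the invariant set $\{f_y\neq0\}$ has positive measure. Take for $\lambda$ the law of $(H_y,f_y)$ conditioned on this set.
\end{proof}

\subsection{A bound on the dimension}

The use of entropy to control harmonic functions on stationary graphs comes from Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY}. We need a bound that depends only on the growth exponent, since it will be applied to Schreier graphs for which we know neither (D) nor (P).

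\begin{lemma}\label{L: dimension}
Let $(Z,\nu)$ be a system.
\begin{enumerate}
\item Let $f$ be a stationary harmonic function. If $f_z(g)=u(z)-u(zg)$ for some measurable $u\colon Z\to\R$, then $f=0$ almost surely.
\item Let $z\mapsto\Lambda_z\in\sub(G)$ be measurable and equivariant, with $\vol_{\Lambda_z}(r)\leq A'r^D$ for some constants $A',D$. Let $f^1,\ldots,f^m$ be stationary harmonic functions such that each $f^i_z$ descends to $\Gamma_{\Lambda_z}$. If $m>2D$, then $f^1_z,\ldots,f^m_z$ are almost surely linearly dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the system is ergodic. Suppose that $f^1,\ldots,f^m$ are stationary harmonic functions that are linearly independent with positive probability. By equivariance, a linear combination of them that vanishes almost surely on $S$ vanishes almost surely on $G$. So the matrix $\big(\int\mathbb E[f^i_z(s_1)f^j_z(s_1)]d\nu\big)_{i,j}$ is invertible, and after a linear change of variables it is the identity.

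For fixed $z$, the process $M_n=(f^1_z(W_n),\ldots,f^m_z(W_n))$ is a martingale. Its increment $M_{n+1}-M_n$ is a square integrable function of $(zW_n,s_{n+1})$, and the Markov chain $zW_n$ is stationary and ergodic when $z$ has law $\nu$. Birkhoff's theorem gives, for almost every $z$, the convergence of the averaged conditional covariances to the identity, as well as the conditional Lindeberg condition. By the martingale central limit theorem \cite{HallHeyde}, for almost every $z$
\begin{equation}\label{E: CLT}
n^{-1/2}(M_n,M_{2n})\longrightarrow(B_1,B_2)\quad\text{in law},
\end{equation}
where $B$ is a standard Brownian motion in $\R^m$.

In the situation of part 1, the variables $f_z(W_n)=u(z)-u(zW_n)$ form a tight sequence when $z$ has law $\nu$. If $f\neq0$, this contradicts \eqref{E: CLT} with $m=1$.

For part 2, let $Y_n=\Lambda_zW_n$ be the walk on $\Gamma_{\Lambda_z}$, and let $h_n$ be its entropy averaged over $z$. By invariance of $\nu$, the averaged conditional entropy of $Y_{2n}$ given $Y_n$ equals $h_n$. Since $M_n$ is a function of $Y_n$ for fixed $z$,
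\[h_{2n}-h_n=\int I_z(Y_n;Y_{2n})\,d\nu\geq\int I_z(M_n;M_{2n})\,d\nu .\]
Mutual information is lower semicontinuous under convergence in law, and $I(B_1;B_2)=\frac m2\log2$. So \eqref{E: CLT} and Fatou's lemma give $\liminf(h_{2n}-h_n)\geq\frac m2\log2$. On the other hand $h_{2^i}\leq\log A'+iD\log2$ for all $i$. Hence $m\leq2D$.
\end{proof}

\subsection{Finite-dimensional families}

\begin{defin}
A probability measure $\eta$ on $\Omega_m\times\T$ is \emph{admissible} if
\begin{enumerate}
\item it is invariant under the diagonal action of $G$;
\item for each $h\in G$, it is invariant under the map $(L,t)\mapsto(L,t\cdot h)$ of the set $\{(L,t):h\in L\}$;
\item $\int f(s)^2d\eta<\infty$ for all $s\in S$, where we write $t=(H,f)$.
\end{enumerate}
\end{defin}

The maps in condition 2 generate a countable Borel equivalence relation. The ergodic decomposition of $\eta$ with respect to this relation (see \cite{KM}) has the form
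\begin{equation}\label{E: decomposition}
\eta=\int_Z\delta_L\otimes\lambda\ d\nu(L,\lambda),
\end{equation}
where $Z$ is the space of pairs $z=(L,\lambda)$ such that $L\in\Omega_m$ and $\lambda$ is an $L$-invariant, $L$-ergodic probability measure on $\T$. The group $G$ acts by automorphisms of the relation and the decomposition is unique, so $(Z,\nu)$ is a system. Note that $L$ fixes the point $(L,\lambda)$. For $z=(L,\lambda)$ we set
\[U_z=\operatorname{span}\{f\ :\ (H,f)\in\supp\lambda\}\subset\F .\]
This space is $L$-invariant, and $U_{zg}=U_z\cdot g$.

\begin{prop}\label{P: finite}
For every $n$ there is $N(n)$ with the following property. If $\eta$ is admissible and $\dim U_z\leq n$ almost surely, then for almost every $z=(L,\lambda)$ the group $L$ acts on $U_z$ through a finite group of order at most $N(n)$.
\end{prop}

We first isolate a fact about Euclidean isometries.

\begin{lemma}\label{L: isometries}
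For every $D$ there is $M(D)$ with the following property. Let $\Delta$ be a group of isometries of a Euclidean space, with irreducible linear part and without a fixed point. If every finitely generated subgroup of $\Delta$ has growth $O(r^D)$, then the linear part of $\Delta$ has order at most $M(D)$.
\end{lemma}

\begin{proof}
Let $T$ be the group of translations in $\Delta$. Suppose that $T=0$. Then $\Delta$ embeds in an orthogonal group. It has no non-abelian free subgroup, so it is virtually solvable by the Tits alternative in characteristic zero \cite{Tits}. Since compact connected solvable Lie groups are abelian, $\Delta$ has an abelian normal subgroup $\Delta_0$ of finite index. As $\Delta$ has no fixed point, it is infinite, so $\Delta_0$ is non-trivial. By irreducibility, the linear part of $\Delta_0$ has no non-zero invariant vector. An abelian group of isometries with this property has a unique fixed point, which is then fixed by $\Delta$. This is a contradiction.

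Thus $T\neq0$, and by irreducibility $T$ contains a basis $\tau_1,\ldots,\tau_p$ of the space. The rank of $T$ is at most $D$. The linear part acts faithfully on $T\otimes\Q$, and so embeds in $\operatorname{GL}_D(\Q)$. Let $\gamma\in\Delta$ have linear part $a$. The group $\langle\gamma,\tau_1,\ldots,\tau_p\rangle$ is virtually nilpotent \cite{Gromov}, so $(a^q-1)^c\tau_i=0$ for some $q,c\geq1$ and all $i$. Being orthogonal and unipotent, $a^q$ is trivial. Finally, periodic subgroups of $\operatorname{GL}_D(\Q)$ are finite of bounded order, by the theorems of Schur and Minkowski.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: finite}]
The dual space $U_z^*$ is spanned by the evaluations $f\mapsto f(g)$. Hence $\xi\mapsto\int\xi(f)^2d\lambda$ is almost surely a finite, positive definite quadratic form on $U_z^*$. Give $U_z$ the dual Euclidean structure. Then the maps $U_z\to U_{zg}$, $f\mapsto f\cdot g$, are isometries. In particular $L$ acts orthogonally on $U_z$. For each $L$-invariant subspace $V\subset U_z$, the formula
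\begin{equation}\label{E: affine}
(h\xi)(f)=f(h)+\xi(f\cdot h)
\end{equation}
defines a left action of $L$ on $V^*$ by affine isometries.

Let $V_z$ be the space of those $f\in U_z$ that are bounded on $L$ and orthogonal to all $L$-invariant vectors. It is $L$-invariant and depends measurably on $z$. We have $V_{zg}=V_z\cdot g$, because
\[(f\cdot g)(g^{-1}hg)=f(h)+(f\cdot h)(g)-f(g)\]
and the $L$-orbit of $f$ is bounded in $U_z$.

We claim that $V_z=0$ almost surely. The action \eqref{E: affine} on $V_z^*$ has a bounded orbit and its linear part has no non-zero invariant vector. So it has a unique fixed point $p_z$. For $g\in G$, formula \eqref{E: affine} with $g$ in place of $h$ defines an affine bijection $V_{zg}^*\to V_z^*$, which intertwines the actions of $L^g$ and $L$. It therefore sends $p_{zg}$ to $p_z$, that is,
\begin{equation}\label{E: coboundary}
f(g)=p_z(f)-p_{zg}(f\cdot g)\qquad\text{for } f\in V_z .
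\end{equation}
Let $\Pi_z$ be the orthogonal projection of $U_z$ onto $V_z$. By the choice of the Euclidean structure, $\int(\Pi_zf)(s)^2d\lambda\leq\int f(s)^2d\lambda$. Consider the system of pairs $(z,t)$, where $z=(L,\lambda)$ has law $\nu$ and $t=(H,f)$ has conditional law $\lambda$. On this system $\Pi_zf$ is a stationary harmonic function. By \eqref{E: coboundary} and Lemma \ref{L: dimension}(1) it vanishes almost surely. Since the support of $\lambda$ spans $U_z$, the claim follows.

Now fix $z$ with $V_z=0$. Choose at most $n$ points $(H_i,f_i)\in\supp\lambda$ such that the $f_i$ form a basis of $U_z$, and let $\Lambda=\bigcap_iH_i\in\Omega_n$. Let $V\subset U_z$ be an irreducible subspace on which $L$ acts non-trivially, and let $\Delta$ be the image of $L$ in the isometry group of $V^*$. A fixed point of $\Delta$ would make all $f\in V$ bounded on $L$, which is excluded by $V_z=0$. The subgroup $L\cap\Lambda$ acts trivially in \eqref{E: affine}, because $f_i$ descends to $\Gamma_{H_i}$. So by \eqref{E: growth} the finitely generated subgroups of $\Delta$ have growth $O(r^{nd})$. By Lemma \ref{L: isometries}, $L$ acts on $V$ through a group of order at most $M(nd)$. We can take $N(n)=M(nd)^n$.
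\end{proof}

\section{Descent}\label{S: descent}

The following example shows what can be expected from one step of the argument.

\begin{example}\label{E: wreath}
Let $\omega\in\{\pm1\}^\Z$ be a non-periodic sequence. The permutations $(p,q)\mapsto(p+1,q)$ and $(p,q)\mapsto(p,q+\omega_p)$ define an action of $\Z\wr\Z$ whose Schreier graph is the square grid. The second coordinate is a harmonic function $f$ with infinitely many translates. Its stabiliser is the base group of the wreath product, whose Schreier graph is a line. The homomorphism onto $\Z$ appears only at the next step, as a harmonic function on this line.
\end{example}

\begin{prop}\label{P: descent}
Let $j,k,m,N\geq1$. Let $\eta$ be an admissible measure on $\Omega_m\times\T$ such that $(L,H)\in\RR_j(k,N)$ for almost every $(L,(H,f))$. Then there are $k',N'$ such that almost surely
\[(L,\stab(f))\in\RR_{j-1}(k',N').\]
\end{prop}

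\begin{proof}
Let $(Z,\nu)$ be as in \eqref{E: decomposition}. For $z=(L,\lambda)$ set
\[E_z=\{L'\in\Omega_k\ :\ (L',H)\in\RR_{j-1}(k,N)\text{ for $\lambda$-almost every }(H,f)\}.\]
These sets are compact, and they are the sections of an invariant Borel set $E\subset Z\times\Omega_k$. They are almost surely non-empty. Indeed, by ergodicity there is a point $(H,f)$ with $(L,H)\in\RR_j(k,N)$ whose $L$-orbit is dense in $\supp\lambda$. A witness for $(L,H)$ belongs to $E_z$, since $\RR_{j-1}(k,N)$ is closed. We now argue by induction on $j$.

Suppose that $j=1$, and let $q=2kd+1$. Consider the system of tuples $(z,t_1,\ldots,t_q)$, where $z=(L,\lambda)$ has law $\nu$ and the points $t_i=(H_i,f_i)$ are conditionally independent with law $\lambda$. The $f_i$ are stationary harmonic functions that descend to $\Gamma_\Lambda$, where $\Lambda=H_1\cap\cdots\cap H_q$. For $L'\in E_z$ we have almost surely $[L':L'\cap\Lambda]\leq N^q$. So \eqref{E: vol} and \eqref{E: growth} give
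\[\vol_\Lambda(r)\leq N^qA^kr^{kd}.\]
By Lemma \ref{L: dimension}(2), the functions $f_1,\ldots,f_q$ are almost surely linearly dependent. Linear independence is an open condition, so $\dim U_z\leq2kd$ almost surely. Proposition \ref{P: finite} then gives $[L:L\cap\stab(f)]\leq N(2kd)$ almost surely, as required.

Suppose that $j\geq2$. By Lemma \ref{L: lift} there is an invariant probability measure $\nu'$ on $E$ that projects to $\nu$. Sample $((L,\lambda),L')$ according to $\nu'$, and then $t=(H,f)$ according to $\lambda$. The pair $(L,t)$ has law $\eta$. The law of $(L\cap L',t)$ is an admissible measure on $\Omega_{m+k}\times\T$, because $\lambda$ is invariant under $L\cap L'$. By Remark \ref{R: rank} we have $(L\cap L',H)\in\RR_{j-1}(k,N)$ almost surely. The inductive hypothesis provides $k'$ and $N'$, where we may take $k'\geq m+k$, such that almost surely
\[(L\cap L',\stab(f))\in\RR_{j-2}(k',N').\]
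The conditional law of $t$ given $((L,\lambda),L')$ is $\lambda$, which is invariant under the whole countable group $L$. Hence almost surely the same relation holds for all the subgroups $\stab(f\cdot h)=\stab(f)^h$, $h\in L$, at once. Thus $L\cap L'$ is a witness for $(L,\stab(f))\in\RR_{j-1}(k',N')$.
\end{proof}

\begin{thm}\label{T: precise}
Suppose that $G$ satisfies a law, and let $H\in\Omega$. Then there are a subgroup $H_\infty$ in the orbit closure of $H$ and a non-zero harmonic function $f\in\F$ such that $f$ descends to $\Gamma_{H_\infty}$ and $\stab(f)$ has finite index in $G$. The restriction of $f$ to any finite index subgroup $G_0\leq\stab(f)$ is a non-zero homomorphism $G_0\to\R$. In particular $G_0$ surjects onto $\Z$.
\end{thm}

\begin{proof}
Let $\Omega'$ be the set of elements of $\Omega$ that contain a subgroup in the orbit closure of $H$. It is closed and invariant. By Proposition \ref{P: law} there is a least $j$ such that $(G,H')\in\RR_j(k,N)$ for some $H'\in\Omega'$ and some $k,N$. We have $j\geq1$, since $H'$ has infinite index.

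Let $\lambda$ be the measure that Proposition \ref{P: existence} associates to $H'$. The measure $\delta_G\otimes\lambda$ is admissible, and by Remark \ref{R: rank} it satisfies the hypothesis of Proposition \ref{P: descent}. So there is $(H'',f)\in\T$ with $H''\in\Omega'$, $f\neq0$ and $(G,\stab(f))\in\RR_{j-1}(k',N')$. The subgroup $\stab(f)$ contains $H''$. If it had infinite index it would belong to $\Omega'$, contradicting the minimality of $j$. This proves the first assertion, where $H_\infty$ is any subgroup of $H''$ in the orbit closure of $H$.

For $g_0\in G_0$ and $g\in G$ we have $f(g_0g)=f(g_0)+f(g)$, so $f$ restricts to a homomorphism on $G_0$. If this homomorphism were zero, $f$ would take finitely many values and would vanish by the maximum principle. Its image is therefore a non-trivial finitely generated subgroup of $\R$.
\end{proof}

\begin{remark}\label{R: limits}
Only Proposition \ref{P: existence} uses more about $\Omega$ than the polynomial bound \eqref{E: growth}. Some assumption of this kind is needed for our method. On graphs where the random walk is subdiffusive, such as those modelled on the Sierpi\'nski gasket, one cannot expect non-zero stationary harmonic functions to exist.
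\end{remark}

\section{Actions of linear growth}\label{S: linear}

Given a normal subgroup $G_0\unlhd G$ of finite index, let $K(G_0)$ be the intersection of the kernels of all homomorphisms $G_0\to\R$. It is normal in $G$, and $G/K(G_0)$ is virtually abelian. Moreover $K(G_1)\leq K(G_0)$ whenever $G_1\leq G_0$.

\begin{lemma}\label{L: finite orbits}
Suppose that $G$ satisfies a law, and let $H\leq G$ be such that $\vol_H(r)\leq Cr$ for all $r\geq1$. Then there are $H_\infty$ in the orbit closure of $H$ and a finite index subgroup $G_0\unlhd G$ such that $K(G_0)\cap H_\infty$ has finite index in $K(G_0)$.
\end{lemma}

\begin{proof}
This is clear if $H$ has finite index. Otherwise $\Gamma_H$ is a PI graph by Example \ref{E: PI}. Let $H_\infty$ and $f$ be given by Theorem \ref{T: precise}, and let $G_0$ be the normal core of $\stab(f)$. Choose $t\in G_0$ with $f(t)\neq0$.

Suppose that $\kappa_1,\ldots,\kappa_q\in K(G_0)$ lie in distinct cosets $H_\infty\kappa_i$. Since $f(\kappa_it^n)=nf(t)$, the vertices $H_\infty\kappa_it^n$ with $1\leq i\leq q$ and $0\leq n\leq r$ are pairwise distinct. They lie in a ball of radius $|t|r+O(1)$, where $|t|$ is the word length of $t$. As $\vol_{H_\infty}\leq\vol_H$, letting $r\to\infty$ gives $q\leq C|t|$.
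\end{proof}

We will use two standard facts. First, a group acting faithfully with orbits of size at most $n$ embeds in a Cartesian power of the symmetric group on $n$ letters, and so is locally finite. Second, if a finitely generated group has no free subsemigroup of rank two, then every normal subgroup with abelian quotient is finitely generated \cite{Rosset, LMR}.

\begin{proof}[Proof of Theorem \ref{T: linear}]
\emph{Part 1.} Let $\Xi\subset\sub(G)$ be the closure of the set of point stabilisers. Every $H\in\Xi$ satisfies $\vol_H(r)\leq Cr$. For $G_0\unlhd G$ of finite index and $n\geq1$, set
\[\mathcal U(G_0,n)=\{H\in\Xi\ :\ [K(G_0):K(G_0)\cap H]\leq n\}.\]
This set is invariant, because $K(G_0)$ is normal. It is open, because $K(G_0)$ and its subgroups of finite index are finitely generated. By Lemma \ref{L: finite orbits}, the orbit closure of every $H\in\Xi$ meets one of these sets. That set is open and invariant, so it contains $H$. The sets $\mathcal U(G_0,n)$ thus form a directed open cover of $\Xi$, and by compactness one of them equals $\Xi$.

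The corresponding group $K(G_0)$ is finitely generated and acts faithfully with orbits of size at most $n$, so it is finite. Hence $G$ is a finitely generated extension of a finite normal subgroup by a virtually abelian group. Such a group is virtually abelian.

\emph{Part 2.} By Glasner and Weiss \cite{GW}, a minimal action on a compact metrizable space has a point $x$ whose stabiliser $H$ has minimal orbit closure in $\sub(G)$. Let $H_\infty$ and $G_0$ be given by Lemma \ref{L: finite orbits}, and set $K=K(G_0)$ and $n=[K:K\cap H_\infty]$. The condition $[K:K\cap H']\leq n$ on a subgroup $H'$ is closed and invariant. By minimality it holds for all conjugates of $H$. So $K$ has orbits of size at most $n$ on $xG$. This orbit is dense, hence $K$ acts faithfully on it. It follows that $K$ is locally finite, while $G/K$ is virtually abelian.
\end{proof}

\end{document}
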